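\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theoremi}[intro]{Theorem}
\newtheorem{problemi}[intro]{Problem}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\begin{document}

\title{Markers, commuting involutions, and a quadratic Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution of a compact space has index at most $k$ if it admits an odd map to $S^k$. We ask for how many commuting involutions of index at most $k$ it can happen that odd real functions, one for each involution, always vanish together on an orbit. When the involutions coincide, the answer is $k$ by the Borsuk--Ulam theorem. Our first main result is that in general the answer lies between $\lfloor (k+1)^2/4\rfloor$ and $O(k^2\log k)$. The lower bound comes from a Borsuk--Ulam theorem for non-free actions on products of spheres, and it is attained by free actions.

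Our second main result determines, up to a logarithmic factor, how large a cyclic factor of an action of $\Zb/2\wr\Zb$ must be to force the existence of a marker set for the lamp. The threshold is quadratic in the index of the lamp, whereas for $\Zb/2\times\Zb$ it is linear.

The motivating problem, whether zero mean dimension implies the small boundary property for free minimal actions of all amenable groups, is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a countably infinite amenable group $G$ act on a compact metrizable space $X$. The small boundary property forces the mean dimension of the action to vanish. Lindenstrauss \cite{Lin99} proved the converse for extensions of infinite minimal $\Zb$-systems, and the following general question remains open.

\begin{problem}\label{prob: main}
Suppose that the action is free and minimal and has mean dimension zero. Does it have the small boundary property?
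\end{problem}

The answer is positive whenever the action has the uniform Rokhlin property (see \cite{Mey26}). The same property is a hypothesis in the formula of Elliott and Niu for the radius of comparison of the crossed product \cite{EllNiu26}. Rokhlin towers are usually built from \emph{marker sets}, that is, open sets which meet every orbit. Gutman, Lindenstrauss, and Tsukamoto \cite{GLT16} did this for $\Zb^d$, and Naryshkin \cite{Nar24} extended their result as follows.

\begin{theorem}\label{thm: FC}
Suppose that all conjugacy classes of $G$ are finite and that the action is free. If for every finite $F\subset G$ there is a marker set whose $F$-translates are pairwise disjoint, then the action has the uniform Rokhlin property.
\end{theorem}

On the other hand, Borsuk--Ulam theorems can rule out markers even for free $\Zb$-actions \cite{TTY22}. Thus Problem \ref{prob: main} depends on how much a sparse marker can achieve against a Borsuk--Ulam obstruction.

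Here is the simplest instance. Let $s\in G$ be an involution. Its \emph{index} $\ind(s)$ is the least $k$ for which there is an $s$-odd map $X\to S^k$; it is finite exactly when $s$ has no fixed points. Suppose that some $t\in G$ cyclically permutes a partition of $X$ into $n$ clopen $s$-invariant pieces, and let $W$ be one of them. An $s$-odd function on $X$ is then the same thing as $n$ functions on $W$, odd with respect to the involutions $t^{-c}st^c$, $0\le c<n$. If $s$ commutes with $t$ and $n>\ind(s)$, we may take for these the coordinates of an odd map to a sphere. They have no common zero, and this produces a marker set disjoint from its $s$-translate. If $s$ does not commute with $t$, the $n$ involutions are different and the argument breaks down.

\begin{definition}\label{def: BU}
Involutions $s_1,\dots,s_n$ of a compact metrizable space $W$, not necessarily distinct, form a \emph{Borsuk--Ulam family} if for any continuous $s_i$-odd functions $f_i:W\to\Rb$ there is an orbit of $\langle s_1,\dots,s_n\rangle$ on which all the $f_i$ vanish. We denote by $N(k)$ the supremum of the lengths of Borsuk--Ulam families of commuting involutions of index at most $k$.
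\end{definition}

We do not solve Problem \ref{prob: main}. What we prove falls short of it: we answer, up to a logarithm, the quantitative question raised by the discussion above. The formulation of this question is ours. For coinciding involutions the maximal length is $k$, and our first main result shows that this linear behaviour does not persist.

\begin{theoremi}\label{thmi: N}
For every $k\ge1$,
\[
\left\lfloor \frac{(k+1)^2}{4}\right\rfloor\le N(k)<8(k+1)(k+2)\lceil\log_2(8k+8)\rceil .
\]
The lower bound is attained by the standard generators of a free action of an elementary abelian $2$-group.
\end{theoremi}

The source of the lower bound is the next theorem. Let $\sigma_1,\dots,\sigma_r$ be the standard generators of $(\Zb/2)^r$, and let $\chi_i$ be the real character which equals $-1$ on $\sigma_i$ and $1$ on the other generators.

\begin{theoremi}\label{thmi: spheres}
For $1\le i\le r$ let $U_i$ be a representation of $(\Zb/2)^r$ which contains $\chi_i$ and on which $\sigma_i$ acts as $-1$. Suppose that $V\oplus\chi_1\oplus\dots\oplus\chi_r$ embeds in $U_1\oplus\dots\oplus U_r$. Then every equivariant map $S(U_1)\times\dots\times S(U_r)\to V$ has a zero.
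\end{theoremi}

When each $U_i$ is a multiple of $\chi_i$, the action is free and the statement is classical \cite{FadHus88,Ram96}. In general the action is not free, and the Euler class of $V$ may vanish in mod $2$ Borel cohomology (Remark \ref{rem: Borel}). The proof counts orbits of zeros, as in \cite{Bar80,Ram96}. The point is that the expected dimension of the zero set is at most $-2$ on every singular stratum.

We then pass to free actions by means of the Segal conjecture, which was used to prove Borsuk--Ulam theorems by Bartsch \cite{Bar92}. The resulting spaces are infinite products of finite complexes, in the spirit of the isometric action of Dranishnikov and Levin \cite{DraLev25}. For the upper bound in Theorem \ref{thmi: N} we use general position, as in \cite{Lin95}, to find many marker sets which rarely overlap.

Our second main result concerns the lamplighter group. Write $s$ for the lamp at the origin and $t$ for the shift. An action of $\Zb/2\wr\Zb$ on $X$ \emph{factors onto $\Zb/n$} if there is a continuous map $p:X\to\Zb/n$ with $p(sx)=p(x)$ and $p(tx)=p(x)+1$. An \emph{$s$-marker} is a marker set $U$ with $U\cap sU=\emptyset$.

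\begin{theoremi}\label{thmi: lamp}
Let $G=\Zb/2\wr\Zb$ and $k\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge 8(k+1)(k+2)\lceil\log_2(8k+8)\rceil$, then every action of $G$ which factors onto $\Zb/n$ and satisfies $\ind(s)\le k$ has an $s$-marker.
\item If $n=\lfloor(k+1)^2/4\rfloor$, then there is a free isometric action of $G$ which factors onto $\Zb/n$, satisfies $\ind(s)\le k$, and has no $s$-marker.
\end{enumerate}
\end{theoremi}

In particular, the linear estimate which is valid for central elements fails already for a metabelian group. Our upper bound uses commutativity in an essential way. We regard the following as a finite model of Problem \ref{prob: main}.

\begin{problemi}
Fix $k$. Is the length of a Borsuk--Ulam family of involutions of index at most $k$ bounded if the involutions are only required to generate a finite $2$-group?
\end{problemi}

Section \ref{sec: prelim} fixes notation and recalls equivariant stable cohomotopy. Section \ref{sec: BU} contains the proof of Theorem \ref{thmi: spheres}. The lower and upper bounds of Theorem \ref{thmi: N} are proved in Sections \ref{sec: free} and \ref{sec: upper}, respectively, and Theorem \ref{thmi: lamp} is deduced in Section \ref{sec: lamp}.

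\section{Preliminaries}\label{sec: prelim}

All maps are continuous, and all representations are real, orthogonal, and finite-dimensional. We write $S(U)$ for the unit sphere of a representation $U$ and $S^U$ for its one-point compactification. A map $f$ into a vector space is \emph{$s$-odd} if $f\circ s=-f$.

A finite group $\Gamma$ acts on functions on $\Gamma$ by $(gu)(\gamma)=u(\gamma g)$. For an involution $s\in\Gamma$ we put
\[
V(\Gamma,s)=\{u:\Gamma\to\Rb\mid u(s\gamma)=-u(\gamma)\text{ for all }\gamma\}.
\]
An $s$-odd function $f$ on a $\Gamma$-space gives an equivariant map $w\mapsto(f(\gamma w))_\gamma$ to $V(\Gamma,s)$. This map vanishes at $w$ if and only if $f$ vanishes on $\Gamma w$.

For a finite $\Gamma$-CW complex $X$ and a representation $V$, the equivariant stable cohomotopy group is
\[
\pi^V_\Gamma(X)=\varinjlim_T\,[X_+\wedge S^T,S^{V\oplus T}]^\Gamma,
\]
where $T$ runs over representations. It is a finitely generated abelian group and a module over the Burnside ring $A(\Gamma)$; see \cite{tD87}. The \emph{Euler class} $a_V\in\pi^V_\Gamma(X)$ is represented by the zero map $X\to V$. If there is an equivariant map $f:X\to V\setminus\{0\}$, then the homotopy $uf$, $u\in[0,\infty]$, shows that $a_V=0$.

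\begin{definition}
We say that $V$ is \emph{essential} over the $\Gamma$-complex $X$ if $a_V\notin2\pi^V_\Gamma(X)$.
\end{definition}

Thus, if $V$ is essential over $X$, every equivariant map $X\to V$ has a zero.

\begin{lemma}\label{lem: inflation}
Let $L\lhd\Gamma$ act trivially on $X$. If $V^L$ is essential over the $\Gamma/L$-complex $X$, then $V$ is essential over the $\Gamma$-complex $X$.
\end{lemma}

\begin{proof}
Restricting maps to $L$-fixed points defines a homomorphism from $\pi^V_\Gamma(X)$ to $\pi^{V^L}_{\Gamma/L}(X)$ which sends $a_V$ to $a_{V^L}$.
\end{proof}

Let $E_q\Gamma$ be the join of $q+1$ copies of $\Gamma$, a finite free $\Gamma$-complex, and let $I\subset A(\Gamma)$ be the augmentation ideal. We use Carlsson's solution of the Segal conjecture \cite{Car84} in the following form \cite{AHJM88}.

\begin{theorem}\label{thm: Segal}
For every finite $\Gamma$-CW complex $X$ and every representation $V$, the projections induce an isomorphism
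\[
\varprojlim_m\pi^V_\Gamma(X)/I^m\pi^V_\Gamma(X)\;\longrightarrow\;\varprojlim_q\pi^V_\Gamma(X\times E_q\Gamma).
\]
\end{theorem}

\section{A Borsuk--Ulam theorem for products of spheres}\label{sec: BU}

\subsection{A degree modulo two}

The degree we need is a simple case of equivariant degree theory (see \cite{IzeVig03}). We include its construction.

\begin{definition}
Let $A,B$ be representations of a finite group $H$ with $\dim A=\dim B$. An open invariant set $\Omega\subset A$ is \emph{admissible} if
\[
\dim A^K\le\dim B^K-2
\]
for every nontrivial subgroup $K$ with $\Omega^K\ne\emptyset$.

A \emph{local map} is an equivariant map to $B$, defined on an open invariant subset of $\Omega$, whose zero set is compact. A \emph{local homotopy} is defined in the same way with $\Omega\times[0,1]$ in place of $\Omega$. A local map is \emph{regular} if it is smooth near its zeros, all of which are nondegenerate and have trivial stabilizer.
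\end{definition}

\begin{lemma}\label{lem: degree}
If $\Omega$ is admissible, then every local map is locally homotopic to a regular one. For locally homotopic regular maps, the numbers of orbits of zeros have the same parity.
\end{lemma}

\begin{proof}
Restriction to a smaller invariant neighbourhood of the zero set does not change the local homotopy class. We may therefore assume that $\Phi$ is defined on the compact closure of an open set $O$ and has no zeros on $\partial O$. All equivariant maps sufficiently close to $\Phi$ are then locally homotopic to it. After approximating and averaging, we may assume that $\Phi$ is smooth.

Let $\cP$ be the space of equivariant polynomial maps $A\to B$ of degree at most $|H|$. If $x$ has stabilizer $K$, interpolation on the orbit of $x$ followed by averaging shows that evaluation at $x$ maps $\cP$ onto $B^K$. The set $O_K$ of points of $O$ with stabilizer exactly $K$ is open in $A^K$. By parametric transversality, for almost every $p\in\cP$ and every $K$, zero is a regular value of
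\[
\Phi+p:O_K\to B^K.
\]
For $K\ne\{e\}$ this means that there are no zeros in $O_K$. Hence $\Phi+p$ is regular for a suitable small $p$.

Now take a local homotopy between regular maps. Make it stationary near its ends, shrink its domain as above, and smooth it relative to the ends. Add to it $\beta(u)p(x)$, where $\beta$ is smooth, positive on $(0,1)$, and zero at $0$ and $1$. For nontrivial $K$ with $\Omega^K\neq\emptyset$ we have $\dim A^K+1<\dim B^K$. Thus, for generic small $p$, the zero set is a compact $1$-manifold on which $H$ acts freely. Its quotient is a compact $1$-manifold whose boundary consists of the orbits of zeros at the two ends.
\end{proof}

We denote the resulting invariant by $\deg\Phi\in\Zb/2$. It is additive for local maps with disjoint domains. If $T$ is a representation, then $\Omega\times T$ is admissible for the target $B\oplus T$, and $\deg(\Phi\times\mathrm{id}_T)=\deg\Phi$. Both assertions are immediate for regular maps.

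\subsection{Products of spheres}

For the rest of this section $H=(\Zb/2)^r$. The following statement implies Theorem \ref{thmi: spheres}.

\begin{theorem}\label{thm: essential}
Under the assumptions of Theorem \ref{thmi: spheres}, the representation $V$ is essential over $M=S(U_1)\times\dots\times S(U_r)$.
\end{theorem}

\begin{proof}
Write points of $U=U_1\oplus\dots\oplus U_r$ as $x=(x_1,\dots,x_r)$. Choose lines $L_i\subset U_i$ of type $\chi_i$ and put $L=\bigoplus_iL_i$. Comparing multiplicities of characters, we may identify $V$ with a subrepresentation of $L^\perp$. Set
\[
A=L\oplus V,\qquad B=V\oplus\Rb^r,\qquad\Omega=\{x\in A\mid x_i\ne0\text{ for all }i\},
\]
where $H$ acts trivially on $\Rb^r$.

We check that $\Omega$ is admissible. Let $K$ be a nontrivial subgroup which fixes a point of $\Omega$. Since $\sigma_i$ acts as $-1$ on $U_i$, the group $K$ contains none of the $\sigma_i$. It therefore contains a product of at least two distinct generators, so at least two of the $\chi_i$ are nontrivial on $K$. Consequently,
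\[
\dim A^K\le r-2+\dim V^K=\dim B^K-2.
\]

For $x\in\Omega$ put
\[
\hat x=(x_i/\|x_i\|)_i\in M,\qquad\nu(x)=(\|x_i\|^2-1)_i\in\Rb^r.
\]
The set $\nu^{-1}(0)=M\cap A$ is compact. Given a based equivariant map $\varphi:M_+\wedge S^T\to S^{V\oplus T}$, consider
\[
(x,\tau)\longmapsto(\varphi(\hat x,\tau),\nu(x))\in V\oplus T\oplus\Rb^r
\]
on the open subset of $\Omega\times T$ where $\varphi(\hat x,\tau)\ne\infty$. Its zero set is compact because $\varphi$ is based. Let $\lambda(\varphi)$ be its degree. A homotopy of $\varphi$ gives a local homotopy, and suspending $\varphi$ does not change the degree. A sum of stable classes is represented by two maps supported in disjoint half-spaces of a trivial suspension coordinate. We thus obtain a homomorphism
\[
\lambda:\pi^V_H(M)\to\Zb/2.
\]

It remains to show that $\lambda(a_V)=1$. By definition, $\lambda(a_V)$ is the degree of $(0,\nu):\Omega\to B$. This map is locally homotopic to $(\mathrm{pr}_V,\nu)$ by the linear homotopy. The zeros of $(\mathrm{pr}_V,\nu)$ are the $2^r$ points of $L$ with $\|x_i\|=1$ for all $i$, and they form one free orbit. At such a point the derivative is the direct sum of $\mathrm{id}_V$ and the isomorphism
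\[
L\to\Rb^r,\qquad y\mapsto(2\langle x_i,y_i\rangle)_i.
\]
Hence the map is regular and has degree one.
\end{proof}

\begin{remark}\label{rem: Borel}
Take $r=2$, let $\chi=\chi_1\otimes\chi_2$, and let $U_i=\chi_i\oplus\chi^{\oplus m}$ and $V=\chi^{\oplus2m}$ with $m\ge1$. The theorem applies. Write $H^*(BH;\mathbb F_2)=\mathbb F_2[a,b]$. The Euler classes $a(a+b)^m$ and $b(a+b)^m$ of $U_1$ and $U_2$ vanish in $H^*_H(M;\mathbb F_2)$, and hence so does the Euler class $(a+b)^{2m}$ of $V$. This is why the next section uses stable cohomotopy.
\end{remark}

\subsection{Labellings of the cube}

The involutions $\sigma_i$ may have very large index on a product of spheres. We now cut out a subspace on which the index is small, and pay for the additional equations with part of the target.

Fix $r,j\ge1$ and put $k=r+j-1$. Let $V_i=V(H,\sigma_i)$ and let $U_i=V_i^{\oplus(k+1)}$. We regard an element of $U_i$ as a function $x_i:H\to\Rb^{k+1}$ with $x_i(\sigma_ih)=-x_i(h)$, and we let $\|x_i\|^2$ be the average of $|x_i(h)|^2$ over $H$. Put
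\[
R_i=\Big\{u:H\to\Rb\ \Big|\ u(\sigma_ih)=u(h)\text{ for all }h,\ \sum_hu(h)=0\Big\},\qquad R=\bigoplus_{i=1}^rR_i.
\]
On $M=\prod_iS(U_i)$ the formula
\[
Q(x)_i(h)=|x_i(h)|^2-1
\]
defines an equivariant map $Q:M\to R$. Its zero set $Z$ is the space of antisymmetric labellings of the oriented edges of the $r$-cube by points of $S^k$. The map $x\mapsto x_i(e)$ is a $\sigma_i$-odd map $Z\to S^k$, so each $\sigma_i$ has index at most $k$ on $Z$.

\begin{proposition}\label{prop: cube}
The representation $R\oplus\bigoplus_{i=1}^rV_i^{\oplus j}$ is essential over $M$.
\end{proposition}

\begin{proof}
The representation $V_i$ is the sum of the characters $\chi$ with $\chi(\sigma_i)=-1$, each taken once. In particular, it contains $\chi_i$. Similarly, $R_i$ is the sum of the nontrivial characters with $\chi(\sigma_i)=1$. The trivial character occurs in neither.

Let $\chi$ take the value $-1$ on exactly $w\ge1$ generators. Its multiplicity in $\bigoplus_iU_i$ is $(j+r)w$. Its multiplicity in
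\[
R\oplus\bigoplus_iV_i^{\oplus j}\oplus\bigoplus_i\chi_i
\]
is $j+r$ if $w=1$, and $jw+r-w$ if $w\ge2$. In both cases this is at most $(j+r)w$, so Theorem \ref{thm: essential} applies.
\end{proof}

\section{From non-free to free actions}\label{sec: free}

\begin{lemma}\label{lem: free}
Let $\Gamma$ be a finite $2$-group and let $V$ be essential over a finite $\Gamma$-CW complex $X$. Then $V$ is essential over $X\times E_q\Gamma$ for some $q$.
\end{lemma}

\begin{proof}
We first recall why $I^m\subset2A(\Gamma)$ for large $m$. Counting fixed points of subgroups embeds $A(\Gamma)$ in a product $C$ of copies of $\Zb$, and $|\Gamma|C\subset A(\Gamma)$ (see \cite{tD87}). For a $2$-group, every fixed point count is congruent to the cardinality modulo $2$. Hence $I^m\subset2^mC$, which lies in $2A(\Gamma)$ once $2^m\ge2|\Gamma|$.

Suppose that the conclusion fails. For every $q$, the set of $b\in\pi^V_\Gamma(X\times E_q\Gamma)$ with $2b=a_V$ is then nonempty. It is finite, since the group is finitely generated. These sets form an inverse system, so $a_V$ is divisible by two in $\varprojlim_q\pi^V_\Gamma(X\times E_q\Gamma)$. By Theorem \ref{thm: Segal}, it is divisible by two in the $I$-adic completion of $\pi^V_\Gamma(X)$. By the first paragraph, the quotient map to $\pi^V_\Gamma(X)/2\pi^V_\Gamma(X)$ factors through this completion. Thus $a_V\in2\pi^V_\Gamma(X)$, a contradiction.
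\end{proof}

\begin{theorem}\label{thm: free}
Let $r,j\ge1$, $k=r+j-1$, and $n=rj$. Let $\Gamma$ be a countable group which is residually a finite $2$-group, and let $s_1,\dots,s_n\in\Gamma$ be involutions. Suppose that a homomorphism $\theta:\Gamma\to(\Zb/2)^r$ sends exactly $j$ of the $s_c$ to each $\sigma_i$. Then there is a free isometric action of $\Gamma$ on a compact metric space $W$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ind(s_c)\le k$ for every $c$, and
\item any $s_c$-odd functions $f_c:W\to\Rb$, $1\le c\le n$, vanish together on some $\Gamma$-orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose normal subgroups $\ker\theta=L_0\supset L_1\supset\cdots$ with trivial intersection such that each $\Gamma_m=\Gamma/L_m$ is a finite $2$-group. The image of $s_c$ in $\Gamma_m$ is an involution, which we again denote by $s_c$. Take $M$, $Z$, $R$, and $Q$ as in the previous section, with $\Gamma$ acting through $\theta$, and put
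\[
B_m=R\oplus\bigoplus_{c=1}^nV(\Gamma_m,s_c).
\]
The subspace of $B_m$ fixed by $L_{m-1}/L_m$ is $B_{m-1}$.

By Proposition \ref{prop: cube}, $B_0$ is essential over $M$. Applying Lemmas \ref{lem: inflation} and \ref{lem: free} in turn, we inductively find finite free $\Gamma_m$-complexes $Y_m$ such that $B_m$ is essential over the $\Gamma_m$-complex
\[
X_m=M\times Y_1\times\dots\times Y_m.
\]
Let
\[
W=Z\times\prod_{m\ge1}Y_m
\]
with the diagonal action. The group acts on each factor through a finite quotient, so $W$ has an invariant metric. Every nontrivial element acts without fixed points on some $Y_m$, so the action is free. Projecting to $Z$ gives (i).

Suppose that $f_1,\dots,f_n$ violate (ii). By compactness, there are a finite set $F\subset\Gamma$ and $\delta>0$ such that
\[
\max_{c}\max_{\gamma\in F}|f_c(\gamma w)|>\delta\qquad(w\in W).
\]
For a large $m$, approximate each $f_c$ to within $\delta$ by a function $g_c$ of the coordinates in $Z_m=Z\times Y_1\times\dots\times Y_m$. The function $f'_c=(g_c-g_c\circ s_c)/2$ is $s_c$-odd and also lies within $\delta$ of $f_c$. Hence the functions $f_c'$ define a nowhere vanishing equivariant map
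\[
f':Z_m\to\bigoplus_{c=1}^nV(\Gamma_m,s_c).
\]
Extend $f'$ equivariantly to $X_m$ by the Tietze theorem and averaging. Since $Q$ vanishes only on $Z$, the map $(Q,f'):X_m\to B_m$ has no zeros. This contradicts the fact that $B_m$ is essential over $X_m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmi: N}]
Take $r=\lfloor(k+1)/2\rfloor$ and $j=k+1-r$, so that $n=rj=\lfloor(k+1)^2/4\rfloor$. Apply Theorem \ref{thm: free} to $\Gamma=(\Zb/2)^n$ with its standard generators.
\end{proof}

\section{Sparse markers and the upper bound}\label{sec: upper}

In this section $s_1,\dots,s_n$ are commuting involutions of a compact metrizable space $W$, and $x_i:W\to S^k$ is an $s_i$-odd map for each $i$. We write $H$ for the finite abelian $2$-group generated by the $s_i$. For $A\subset W$ and $w\in W$ put
\[
d_w(A)=\frac{|\{h\in H\mid hw\in A\}|}{|H|}.
\]

\subsection{General position}

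\begin{definition}
For a map $\xi:W\to\Rb^D$, let $I_\xi:W\to(\Rb^D)^H$ be the equivariant map $w\mapsto(\xi(hw))_h$, and let $K_\xi(w)$ be the stabilizer of $I_\xi(w)$. We say that $\xi$ has \emph{cost at most $c$} if, for every $w$, at most $c|H|$ of the $D|H|$ coordinates of $I_\xi(w)$ are nonzero.
\end{definition}

Since $H$ is abelian, $K_\xi(w)$ is constant along orbits. For each subgroup $K$, the set $\{w\mid K\subset K_\xi(w)\}$ is closed.

\begin{lemma}\label{lem: GP}
Let $\xi$ have cost at most $c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $s_i$-odd functions $f_i:W\to\Rb$ such that, for every $w$, at most $2c$ indices $i$ satisfy both $s_i\notin K_\xi(w)$ and $f_i|_{Hw}=0$.
\item There are closed sets $A_1,\dots,A_n\subset W$, each meeting every orbit, such that for every $w$
\[
\sum_{i=1}^nd_w(A_i)\le\frac{n}{[H:K_\xi(w)]}+c.
\]
\end{enumerate}
\end{lemma}

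\begin{proof}
Fix a subgroup $K$. A $K$-fixed vector in $(\Rb^D)^H$ is constant on the cosets of $K$. Therefore the points $I_\xi(w)$ with stabilizer $K$ lie in finitely many linear subspaces of $K$-fixed vectors, each of dimension at most $c[H:K]$.

Let $\cP$ be the space of real polynomials on $(\Rb^D)^H$ of degree at most $|H|$. Its elements take arbitrary prescribed values on any one orbit. We choose $p=(p_1,\dots,p_n)\in\cP^n$ generically, using the following observation. Let $E$ be one of the subspaces above, and fix a system of $m>\dim E$ independent linear equations on the numbers $p_i(hy)$, where $1\le i\le n$ and $h\in H/K$. The pairs $(y,p)$ which solve this system, with $y\in E$ having stabilizer exactly $K$, form a manifold of dimension less than $\dim\cP^n$. Its projection to $\cP^n$ has measure zero. Only finitely many triples consisting of a subgroup, a subspace, and a system occur below. Thus we may choose $p$ so that, whenever $I_\xi(w)$ has stabilizer $K$, it solves no such system with more than $c[H:K]$ equations.

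For (i), let $g_i=p_i\circ I_\xi$ and $f_i=g_i-g_i\circ s_i$. If $s_i\notin K=K_\xi(w)$, then the vanishing of $f_i$ on $Hw$ amounts to $[H:K]/2$ independent equations on $p_i$. Equations for different $i$ are independent, so there are at most $2c$ such indices.

For (ii), let
\[
A_i=\Big\{w\ \Big|\ g_i(w)=\max_{h\in H}g_i(hw)\Big\}.
\]
These sets are closed and meet every orbit. Suppose that $p_i$ attains its maximum over the orbit of $I_\xi(w)$ at exactly $m_i$ points. This imposes $m_i-1$ independent equations, so $\sum_i(m_i-1)\le c[H:K]$. Since $d_w(A_i)=m_i/[H:K]$, the claim follows.
\end{proof}

\begin{lemma}\label{lem: thicken}
Let $A_1,\dots,A_n$ be closed sets with $\sum_id_w(A_i)\le b$ for all $w$. Then there are open sets $O_i\supset A_i$ with $\sum_id_w(O_i)\le b$ for all $w$.
\end{lemma}

\begin{proof}
Otherwise, for each $m$ there is a point $w_m$ at which the $1/m$-neighbourhoods of the $A_i$ violate the bound. Pass to a subsequence along which $w_m$ converges and the set of pairs $(i,h)$ with $hw_m$ in the $1/m$-neighbourhood of $A_i$ is constant. The sets $A_i$ then violate the bound at the limit point.
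\end{proof}

\subsection{The upper bound}

Call a subgroup of $H$ \emph{large} if it contains $s_i$ for at least $n/2$ indices $i$. In view of Lemma \ref{lem: GP}(i), it suffices to find a map of cost at most $n/4$ whose stabilizers are never large. As a first step, we arrange that large stabilizers have high index.

\begin{lemma}\label{lem: index}
For every $\ell\ge0$ there is a map $\xi:W\to\Rb^{(k+1)\ell}$ such that $[H:K_\xi(w)]\ge2^\ell$ whenever $K_\xi(w)$ is large.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. Suppose that $\xi$ works for $\ell$. For each large subgroup $K$ of index $2^\ell$, put
\[
F_K=\{w\mid K\subset K_\xi(w)\}.
\]
If $w\in F_K$, then $K_\xi(w)$ is large, so it has index at least $2^\ell$ and equals $K$. The closed invariant sets $F_K$ are therefore pairwise disjoint. Choose invariant functions $\beta_K:W\to[0,1]$ with pairwise disjoint supports such that $\beta_K=1$ on $F_K$. Choose also indices $i(K)$ with $s_{i(K)}\in K$, and let
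\[
\xi'=\Big(\xi,\ \sum_K\beta_Kx_{i(K)}\Big).
\]

Suppose that $K=K_{\xi'}(w)$ is large and has index less than $2^{\ell+1}$. Since $K\subset K_\xi(w)$, the inductive hypothesis gives $K=K_\xi(w)$ and $[H:K]=2^\ell$. Hence $w\in F_K$, and the last component of $\xi'$ equals $x_{i(K)}$ on $Hw$. This component is nonzero and is negated by $s_{i(K)}\in K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmi: N}]
Put $\ell=\lceil\log_2(8k+8)\rceil$ and $D=(k+1)\ell$, and assume that $n\ge8(k+2)D$. We show that $s_1,\dots,s_n$ is not a Borsuk--Ulam family.

Let $\xi:W\to\Rb^D$ be given by Lemma \ref{lem: index}. It has cost at most $D$, and the set
\[
Y=\{w\mid K_\xi(w)\text{ is large}\}
\]
is closed and invariant. Let $A_1,\dots,A_n$ be given by Lemma \ref{lem: GP}(ii). Then
\[
\sum_{i=1}^nd_w(A_i\cap Y)\le\frac{n}{2^\ell}+D\qquad(w\in W).
\]
By Lemma \ref{lem: thicken}, there are open sets $O_i\supset A_i\cap Y$ satisfying the same bound. Choose functions $\phi_i\ge0$ with $\{\phi_i>0\}=O_i$, and define
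\[
\eta=(\xi,\phi_1x_1,\dots,\phi_nx_n).
\]
The cost of $\eta$ is at most
\[
D+(k+1)\Big(\frac n{2^\ell}+D\Big)\le\frac n8+(k+2)D\le\frac n4.
\]

We claim that $K_\eta(w)$ is never large. For $w\notin Y$ this holds because $K_\eta(w)\subset K_\xi(w)$. Let $w\in Y$ and fix $i$. There is a point $v\in Hw$ with $\phi_i(v)>0$, and
\[
\phi_i(s_iv)x_i(s_iv)=-\phi_i(s_iv)x_i(v)\ne\phi_i(v)x_i(v).
\]
Thus $s_i\notin K_\eta(v)=K_\eta(w)$ for every $i$, which proves the claim.

Finally, let $f_1,\dots,f_n$ be given by Lemma \ref{lem: GP}(i) for $\eta$. For every $w$, more than $n/2$ indices satisfy $s_i\notin K_\eta(w)$, and for at most $n/2$ of them does $f_i$ vanish on $Hw$. So there is no orbit on which all the $f_i$ vanish.
\end{proof}

\section{The lamplighter group}\label{sec: lamp}

Let $G=\Zb/2\wr\Zb$, and put $s_c=t^{-c}st^c$ for $c\in\Zb$. These involutions commute. We first translate the existence of markers into the language of odd functions.

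\begin{lemma}\label{lem: marker}
An action of $G$ on $X$ has an $s$-marker if and only if there is an $s$-odd function $f:X\to\Rb$ which does not vanish identically on any $G$-orbit.
\end{lemma}

\begin{proof}
Given $f$, the set $\{f>0\}$ is an $s$-marker. Given an $s$-marker $U$, choose $\phi\ge0$ with $\{\phi>0\}=U$. Then $f=\phi-\phi\circ s$ is $s$-odd and positive on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi: lamp}]
(i) Let $p:X\to\Zb/n$ be the factor map and let $W=p^{-1}(0)$. Then $X$ is the disjoint union of the clopen sets $t^cW$, $0\le c<n$, and each $s_c$ preserves $W$. If $x:X\to S^k$ is $s$-odd, then $x\circ t^c$ is $s_c$-odd. By Theorem \ref{thmi: N}, there are $s_c$-odd functions $f_c:W\to\Rb$, $0\le c<n$, which do not vanish together on any orbit of $\langle s_0,\dots,s_{n-1}\rangle$. Define
\[
f(t^cw)=f_c(w)\qquad(0\le c<n,\ w\in W).
\]
Since $st^c=t^cs_c$, the function $f$ is $s$-odd. Every $G$-orbit meets $W$, so $f$ does not vanish identically on it. Now apply Lemma \ref{lem: marker}.

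(ii) Take $r=\lfloor(k+1)/2\rfloor$ and $j=k+1-r$, so that $n=rj$. Let $\Gamma\le G$ be the subgroup of index $n$ generated by the lamps and $t^n$. It is isomorphic to $(\Zb/2)^n\wr\Zb$, and its quotients $(\Zb/2)^n\wr(\Zb/2^m)$ show that it is residually a finite $2$-group. Choose a $j$-to-one map $i:\Zb/n\to\{1,\dots,r\}$ and define $\theta:\Gamma\to(\Zb/2)^r$ by
\[
\theta(t^n)=e,\qquad\theta(s_c)=\sigma_{i(c\bmod n)}.
\]

Apply Theorem \ref{thm: free} to $s_0,\dots,s_{n-1}$, and let $W$ be the resulting $\Gamma$-space. The induced space
\[
X=G\times_\Gamma W=\bigsqcup_{c=0}^{n-1}t^cW
\]
is compact, the action of $G$ on it is free and preserves a compatible metric, and it factors onto $\Zb/n$. If $x_c:W\to S^k$ is $s_c$-odd, then $t^cw\mapsto x_c(w)$ is $s$-odd. Hence $\ind(s)\le k$.

Let $f:X\to\Rb$ be any $s$-odd function. The functions $f_c(w)=f(t^cw)$ are $s_c$-odd, so they vanish together on some orbit $\Gamma w$. It follows that $f$ vanishes on $Gw=\bigcup_ct^c\Gamma w$. By Lemma \ref{lem: marker}, the action has no $s$-marker.
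\end{proof}

\end{document}
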